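\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\bt}{\mathbf b_\theta}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\tih}{\tilde h}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\hn}{\hat\nabla}
\newcommand{\hs}{\hat\sigma}
\newcommand{\DD}{\mathsf D}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
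\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Alexandrov-Fenchel inequalities]{Alexandrov-Fenchel inequalities for non-convex capillary hypersurfaces in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Alexandrov-Fenchel inequalities for star-shaped $k$-convex capillary hypersurfaces in the half-space, for every $k$ and every contact angle $\theta\in(0,\frac\pi2]$. Spiral star-shapedness is enough. In the inequalities involving the volume, star-shapedness can be dropped at the cost of one more order of convexity. The main tool is an inverse curvature flow of closed hypersurfaces in which a thin layer takes the place of the contact angle condition.
\end{abstract}

\maketitle

\section{Introduction}

Among convex bodies in $\R^{n+1}$ with one quermassintegral prescribed, balls minimize all the higher ones. These classical Alexandrov-Fenchel inequalities extend to many non-convex domains. Call a hypersurface \emph{$k$-convex} if its normalized mean curvatures $H_1,\dots,H_k$ are positive. Guan-Li \cite{GL} proved the inequalities up to $\int H_k$ for closed star-shaped $k$-convex hypersurfaces, using the flow of Gerhardt \cite{Ger} and Urbas \cite{Urb}. Li \cite{Li} recently extended this to spiral-star-shaped hypersurfaces. Without any star-shapedness, Chang-Wang \cite{CW} and Qiu \cite{Qiu} compared $\int H_k$ with the volume for $(k+1)$-convex hypersurfaces. For $k=1$ see also \cite{AFM}, and \cite{FM,LL} for surfaces in $\R^3$.

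This paper concerns hypersurfaces with boundary. Let $n\ge2$ and $E=e_{n+1}$. Let $\Sigma\subset\overline\R^{n+1}_+$ be a smooth, compact, connected, properly embedded hypersurface with non-empty boundary in $\p\R^{n+1}_+$. It encloses a domain $\widehat\Sigma$, whose flat face we denote by $\widehat{\p\Sigma}$. We call $\Sigma$ \emph{capillary} with contact angle $\theta$ if its outward unit normal satisfies $\la\nu,E\ra=\cos\theta$ on $\p\Sigma$. Wang-Weng-Xia \cite{WWX} introduced the quermassintegrals
\[
\V_{0,\theta}=|\widehat\Sigma|,\qquad \V_{1,\theta}=\frac{|\Sigma|-\cos\theta|\widehat{\p\Sigma}|}{n+1},
\]
\[
\V_{j+1,\theta}=\frac1{n+1}\Big(\int_\Sigma H_j\,dA-\frac{\cos\theta\sin^j\theta}{n}\int_{\p\Sigma}H^{\p\Sigma}_{j-1}\Big),\qquad j\ge1.
\]
A spherical cap of radius $r$ and contact angle $\theta$ has $\V_{j,\theta}=\bt r^{n+1-j}$, where $\bt$ is the volume of the unit cap. The capillary Alexandrov-Fenchel inequalities read
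\begin{equation}\label{AF}
\frac{\V_{l,\theta}(\widehat\Sigma)}{\bt}\ge\Big(\frac{\V_{j,\theta}(\widehat\Sigma)}{\bt}\Big)^{\frac{n+1-l}{n+1-j}},\qquad 0\le j<l\le n.
\end{equation}
The case $l=1$ is the capillary isoperimetric inequality, which holds for all domains \cite[Theorem 19.21]{Mag}.

For \emph{convex} $\Sigma$, \eqref{AF} was proved in \cite{WWX} when $l=n$ and $\theta\le\frac\pi2$, by Hu-Wei-Yang-Zhou \cite{HWYZ} for all $l$ when $\theta\le\frac\pi2$, and by Mei-Wang-Weng-Xia \cite{MWWX} for all $l$ and $\theta$. It was asked in \cite{WWX} whether $k$-convexity can replace convexity. For $\theta\ne\frac\pi2$ the only answer known to us is the case $l=2$, proved in \cite{WWX2} for star-shaped mean convex hypersurfaces and all angles. (An earlier arXiv version of \cite{WWX2} announced the star-shaped $k$-convex case. The current version treats only $l=2$, by a method that relies on the divergence structure of the mean curvature; see the discussion in \cite{MWWX}.)

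Our main result covers all $l$. Following \cite{Li}, we call $\Sigma$ \emph{spiral-star-shaped} if, after a horizontal translation,
\begin{equation}\label{spiral}
u:=\la x+Jx,\nu\ra>0\quad\text{on }\Sigma
\end{equation}
for some skew-symmetric matrix $J$ with $JE=0$. The case $J=0$ is the usual star-shapedness.

\begin{thm}\label{thmA}
Let $\theta\in(0,\frac\pi2]$ and $2\le l\le n$. Let $\Sigma$ be an $(l-1)$-convex capillary hypersurface with contact angle $\theta$ which is star-shaped, or more generally spiral-star-shaped. Then \eqref{AF} holds for all $0\le j<l$, and equality holds if and only if $\Sigma$ is a spherical cap.
\end{thm}

The hypotheses are the capillary counterparts of those in \cite{GL,Li}. The first case beyond \cite{WWX2} concerns the scalar curvature.

\begin{cor}
Let $n\ge3$, let $\Sigma$ be as in Theorem \ref{thmA} with $l=3$, and put $\omega_\theta=(n+1)\bt$. Then
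\[
\int_\Sigma{\rm Scal}\,dA-(n-1)\cos\theta\sin^2\theta\int_{\p\Sigma}H_1^{\p\Sigma}\ \ge\ n(n-1)\,\omega_\theta^{\frac2n}\big(|\Sigma|-\cos\theta|\widehat{\p\Sigma}|\big)^{\frac{n-2}n}.
\]
\end{cor}

Our second result needs no star-shapedness. It is the capillary counterpart of \cite{CW,Qiu}.

\begin{thm}\label{thmB}
Let $\theta\in(0,\frac\pi2]$ and $2\le l\le n$. Then \eqref{AF} with $j=0$ holds for every $l$-convex capillary hypersurface with contact angle $\theta$.
\end{thm}

One would like to have \eqref{AF} for all $(l-1)$-convex capillary hypersurfaces and all angles. We do not prove this. Both of our proofs use $\theta\le\frac\pi2$, which is also the range in \cite{WWX,HWYZ}. Removing star-shapedness in general would, for $\theta=\frac\pi2$, settle the corresponding problem for closed hypersurfaces with a plane of symmetry.

Let us describe the proof of Theorem \ref{thmA}, with $k=l-1$. The natural flow, introduced in \cite{WWX}, has speed $(1-\cos\theta\la\nu,E\ra)H_{k-1}/H_k$ up to rescaling. The known boundary curvature estimates for it use convexity when $k\ge2$. We avoid boundary estimates altogether. We reflect $\Sigma$ across $\p\R^{n+1}_+$, spread the resulting corner over a thin layer, and subtract the curvature of the corner from the second fundamental form. The modified tensor is a null second fundamental form in Minkowski space (compare \cite{WWZ}), and this leads to estimates that are uniform in the width of the layer. The monotonicity formulas of \cite{GL,WWX} then hold only up to errors. If the corner is spread over many scales, a Hardy-type inequality shows that the errors tend to zero. We do not need convergence of the flow.

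\medskip

\textit{Organization of the paper.} Section \ref{sec2} collects algebraic facts and integral formulas. Section \ref{sec3} defines the regularized flow, and Section \ref{sec4} contains the a priori estimates. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec5}.

\section{Quermassintegrals and integral formulas}\label{sec2}

Throughout, $1\le k\le n-1$. We write $x=(x',z)\in\R^n\times\R$. On a hypersurface with second fundamental form $h$ we put
\[
s=\la\nu,E\ra,\qquad\tau=\nabla z=E-s\nu,\qquad\text{so that}\qquad\nabla s=h\tau,\quad\nabla\tau=-sh.
\]

\subsection{Higher order mean curvatures}
For a symmetric $n\times n$ matrix $B$, let $\sigma_j=\binom njH_j$ be the elementary symmetric functions of its eigenvalues and $T_j=\sigma_jI-BT_{j-1}$ the Newton tensors, with $\sigma_{-1}=0$ and $T_{-1}=0$. Then $T_{j-1}$ is the derivative of $\sigma_j$, and $T_j(\xi,\xi)=\sigma_j(B|_{\xi^\perp})$ for unit vectors $\xi$. Moreover
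\begin{equation}\label{block}
\sigma_{j+1}\begin{pmatrix}B'&w\\w^T&a\end{pmatrix}=\sigma_{j+1}(B')+a\sigma_j(B')-T_{j-1}(B')(w,w).
\end{equation}

We use the following standard facts; see \cite[Chapter XV]{Lie}. Newton's inequality $H_j^2\ge H_{j-1}H_{j+1}$ holds for every $B$. The cone $\Gamma_k=\{H_1,\dots,H_k>0\}$ is convex and stable under adding nonnegative matrices. Its elements have $T_{k-1}>0$, and their restrictions to hyperplanes lie in $\Gamma_{k-1}$. On $\Gamma_k$ the quotients $H_j/H_{j-1}$, $j\le k$, are concave and have positive definite derivative.

Put $F=H_k/H_{k-1}$ and $\gamma=\frac{n-k+1}k$, so that $\sigma_k=\gamma F\sigma_{k-1}$. Let $(F^{ij})$ be the derivative of $F$, and define on $\Gamma_k$
\[
\T=T_{k-1}-\gamma FT_{k-2}=\gamma\sigma_{k-1}(F^{ij})>0,\qquad Q=\tr(\T B^2)\ge0.
\]
The recursion for $T_j$ and Newton's inequality give
\begin{equation}\label{alg}
\begin{gathered}
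\T B=\gamma FT_{k-1}-T_k,\qquad Q=k\gamma F\sigma_k-(k+1)\sigma_{k+1},\\
\textstyle\sum_iF^{ii}\le k,\qquad |B|_F^2:=F^{ij}(B^2)_{ij}\ge F^2.
\end{gathered}
\end{equation}
Since the derivative of $\sigma_j/\sigma_{j-1}$ is positive and $H_j/H_{j-1}\ge F$, we also have
\begin{equation}\label{restr}
F\,\sigma_{j-2}(B|_{\xi^\perp})\le C(n)\,\sigma_{j-1}(B|_{\xi^\perp}),\qquad 2\le j\le k.
\end{equation}

\subsection{Quermassintegrals and Minkowski formulas}
On any hypersurface the tensors $T_j(h)$ are divergence free. Hence
\begin{equation}\label{div}
\dive(T_{j-1}\tau)=-js\sigma_j,\qquad \dive\big(T_{j-1}(x+Jx)^T\big)=(n-j+1)\sigma_{j-1}-ju\sigma_j.
\end{equation}
Let $\Sigma$ be capillary. Along $\p\Sigma$ the conormal is a principal direction, and $h|_{T\p\Sigma}$ is $\sin\theta$ times the second fundamental form of $\p\Sigma\subset\R^n$. So the first identity in \eqref{div} gives, as in \cite{MWWX},
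\begin{equation}\label{Vpsi}
(n+1)\V_{j+1,\theta}=\int_\Sigma(1-s\cos\theta)H_j\,dA.
\end{equation}
By \cite[Theorem 1.1 and Proposition 2.6]{WWX}, a capillary variation with normal speed $V$ has $\frac d{dt}\V_{j,\theta}=\frac{n+1-j}{n+1}\int VH_j$, and
\begin{equation}\label{Mink}
\int_\Sigma(1-s\cos\theta)H_{j-1}\,dA=\int_\Sigma H_j\la x,\nu\ra\,dA.
\end{equation}

\subsection{Horizontal slices}\label{slices}
Let $\varphi(z)$ be a smooth function, and put
\[
b=\varphi',\qquad\tih=h-b\,\tau\otimes\tau.
\]
Consider closed hypersurfaces $M_t$ that move with normal speed $V$ and satisfy $\tau\ne0$ for $0\le z\le z_0$. The slice $S_z$ at height $z$ is a closed hypersurface of $\R^n$. We denote its outward normal by $\omega$ and its second fundamental form by $\hat h$, and we write $\hs_j=\sigma_j(\hat h)$, $\hat T_j=T_j(\hat h)$. Define
\[
s=\tanh\eta,\qquad y=\eta-\varphi,\qquad p=\sinh\eta,\qquad v=V\cosh\eta.
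\]
Then $|\tau|=\sech\eta$. The slices move with normal speed $-p$ as $z$ increases and with normal speed $v$ as $t$ increases. We write $\iint$ for $\int_0^{z_0}dz\int_{S_z}$, so that $\int(\cdot)\,dA=\iint(\cdot)\cosh\eta$ on this strip.

Let $\DD$ be differentiation along $\tau/|\tau|^2=E-p\,\omega$, let $\hn$ be the connection of $S_z$, and let $\hat\tau=\tau/|\tau|$. From $\nabla s=h\tau$ we get
\begin{equation}\label{blocks}
\tih|_{TS_z}=|\tau|\hat h,\qquad\tih(\hat\tau,\cdot)|_{TS_z}=|\tau|\hn y,\qquad\tih(\hat\tau,\hat\tau)=|\tau|^2\DD y.
\end{equation}
With $Y_j=\hs_j\DD y-\cosh\eta\;\hat T_{j-1}(\hn y,\hn y)$, formula \eqref{block} gives
\begin{equation}\label{sig}
\sigma_{j+1}(\tih)=|\tau|^{j+1}(\hs_{j+1}+|\tau|Y_j),\qquad\sigma_{j+1}(h)=\sigma_{j+1}(\tih)+b|\tau|^{j+2}\hs_j.
\end{equation}

\begin{prop}
Let $\chi(z,y)$ be locally $C^{1,1}$ for $z>0$. Assume that, along $M_t$, the derivatives $\chi_z,\chi_y$ are bounded and $\chi$ vanishes at $z=z_0$ and as $z\to0$. Put $L=\int_0^y\chi(z,y')\cosh(y'+\varphi)\,dy'$. Then
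\begin{align}
0&=\iint\big[\chi_z\hs_j+\chi_yY_j-(j+1)p\chi\hs_{j+1}\big],\label{static}\\
\frac d{dt}\iint L\hs_j&=\iint v\big[\chi_z\hs_j+\chi_yY_j+(j+1)(L-p\chi)\hs_{j+1}\big].\label{dynamic}
\end{align}
\end{prop}

\begin{proof}
The first variation of $\hs_j$ and of the area element gives, for any function $\phi$,
\begin{equation}\label{dz}
\frac d{dz}\int_{S_z}\phi\hs_j=\int_{S_z}\big[\hs_j\DD\phi-\hat T_{j-1}(\hn\phi,\hn p)-(j+1)p\phi\hs_{j+1}\big].
\end{equation}
Taking $\phi=\chi$ and integrating in $z$ proves \eqref{static}.

Next, follow the slices with velocity $v\omega$. Writing them locally as graphs over a vertical tangent plane shows that $\p_tp=-\DD v$. At fixed $z$ we have $\p L/\p p=\chi$. Therefore
\[
\frac d{dt}\iint L\hs_j=\iint\big[-\chi\hs_j\DD v+\chi\hat T_{j-1}(\hn p,\hn v)+(j+1)Lv\hs_{j+1}\big].
\]
Adding the $z$-integral of \eqref{dz} with $\phi=\chi v$, which vanishes, gives \eqref{dynamic}.
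\end{proof}

\section{A regularized inverse curvature flow}\label{sec3}

From now until the end of Section \ref{proofA}, $\Sigma$ is as in Theorem \ref{thmA} and $k=l-1$.

Let $\varphi_\theta\ge0$ be defined by $\tanh\varphi_\theta=\cos\theta$. Since $\int_0dz/z$ diverges, for every $\delta>0$ there is a smooth even function $b$ with
\begin{equation}\label{b}
b\ge0,\qquad\operatorname{supp}b\subset(-\delta,\delta),\qquad|z|\,b(z)\le\delta,\qquad\int_0^\infty b\,dz=\varphi_\theta.
\end{equation}
We put
\[
\varphi(z)=\int_0^zb,\qquad c=\tanh\varphi,\qquad\psi=1-cs,\qquad\zeta=s-c,
\]
and define $\tih$ as in Section \ref{slices}. For $z\ge\delta$ we have $\tih=h$ and $\psi=1-s\cos\theta$. We study closed hypersurfaces $M_t$ with $\tih\in\Gamma_k$ and $u>0$ that evolve by
\begin{equation}\label{flow}
\p_tx=V\nu,\qquad V=\frac\psi F,\qquad F=\frac{H_k(\tih)}{H_{k-1}(\tih)}.
\end{equation}
The flow preserves symmetry under $z\mapsto-z$. We write $M_t^+$ and $\Omega_t^+$ for the upper halves of $M_t$ and of the domain it encloses.

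\begin{prop}\label{initial}
For small $\delta$ there is a smooth closed symmetric hypersurface $M_0$ on which $|x|\le C$, $u\ge C^{-1}$, and $\tih$ lies in a compact subset of $\Gamma_k$, all uniformly in $\delta$. As $\delta\to0$,
\[
|\Omega_0^+|\to|\widehat\Sigma|,\qquad\int_{M_0^+}\psi H_j(\tih)\,dA\to(n+1)\V_{j+1,\theta}(\widehat\Sigma)\quad(0\le j\le k).
\]
\end{prop}

\begin{proof}
For $0\le z\le z_1$, with $z_1$ small and fixed, write $\Sigma$ as $x'=\xi+r(\xi,z)\omega(\xi)$, $\xi\in\p\Sigma$. Here $r(\xi,0)=0$ and $r_z(\xi,0)=-\cot\theta=-\sinh\varphi_\theta$. The second fundamental form $\hat h_0$ of $\p\Sigma$ lies in $\Gamma_{k-1}$. By \eqref{block} we can therefore fix $K>0$ such that
\[
\diag\big(\hat h_0,(K-r_{zz}(\xi,0))\sech^2\phi\big)\in\Gamma_k\quad\text{for all $\xi\in\p\Sigma$ and }0\le\phi\le\varphi_\theta.
\]
Replace $r$ by $r+g_1(z)+g_2(z)$, where $g_1=-\int_z^\infty(\cot\theta-\sinh\varphi)$ vanishes for $z\ge\delta$. The smooth function $g_2$ is supported in $[0,z_1)$ and satisfies
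\[
\begin{gathered}
g_2(0)=g_2'(0)=0,\qquad g_2''=-K\text{ on }[0,\delta],\\
-K\le g_2''\le0\text{ on }[\delta,2\delta],\qquad\|g_2\|_{C^2[2\delta,\infty)}=O(\delta).
\end{gathered}
\]
For $z\ge2\delta$ this is a perturbation of size $O(\delta)$ in $C^2$. For $z\le2\delta$ we have $\nabla_\xi r=O(z^2)$, and so
\[
\begin{gathered}
p=\sinh\varphi+O(z),\qquad\hn p=O(\delta),\qquad\hat h=\hat h_0+O(\delta),\\
\DD p=b\cosh\varphi-r_{zz}(\xi,0)-g_2''+O(\delta).
\end{gathered}
\]
Since $bz\le\delta$, \eqref{blocks} gives
\[
\tih=\sech\varphi\,\diag\big(\hat h_0,-(r_{zz}(\xi,0)+g_2'')\sech^2\varphi\big)+O(\delta).
\]
For $z\le\delta$ the leading term lies in $\Gamma_k$ by the choice of $K$. For $\delta\le z\le2\delta$ it is the second fundamental form of $\Sigma$ at $\xi$ plus a nonnegative matrix. Also $u=\sech\varphi\,\la\xi+J\xi,\omega\ra+O(\delta)$ for $z\le2\delta$, and $\la\xi+J\xi,\omega\ra>0$ by \eqref{spiral}.

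The new hypersurface meets $\{z=0\}$ orthogonally, so its double is $C^2$. Let $M_0$ be a sufficiently close smooth symmetric $C^2$ approximation of the double. The limits follow from \eqref{Vpsi}, because the strip $0\le z\le2\delta$ has area $O(\delta)$.
\end{proof}

A closed connected hypersurface with $u>0$ is transversal to the curves $\rho\mapsto e^{\rho(I+J)}\xi$, $\xi\in\mathbb S^n$. Projection along these curves is a covering of $\mathbb S^n$, so the hypersurface is a graph $\rho=\rho(\xi)$; see also \cite[Section 3]{Li}. In this parametrization \eqref{flow} becomes the scalar equation $\p_t\rho=V/u$ on $\mathbb S^n$, which is parabolic and concave in the second derivatives. In particular, the flow starting from $M_0$ exists for a short time.

\section{A priori estimates}\label{sec4}

The first goal of this section is the following result.

\begin{thm}\label{exist}
For every $T>0$ and all sufficiently small $\delta$, the solution of \eqref{flow} starting from $M_0$ exists on $[0,T]$ and satisfies
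\begin{equation}\label{bounds}
C^{-1}e^t\le|x|,\ u,\ V,\ F^{-1}\le Ce^t,
\end{equation}
where $C$ is independent of $\delta$ and $T$.
\end{thm}

\subsection{Evolution equations}
Let $\R^{n+1,1}$ be Minkowski space, with the time coordinate written last. Embed $\R^{n+1}$ isometrically by
\[
X(x)=(x',\beta(z),-\alpha(z)),\qquad\beta=\int_0^z\cosh\varphi,\qquad\alpha=\int_0^z\sinh\varphi.
\]
The image of $E$ is $\be=(0,\cosh\varphi,-\sinh\varphi)$, and $\bn=(0,-\sinh\varphi,\cosh\varphi)$ is a unit timelike normal. We have $\be'=-b\bn$ and $\bn'=-b\be$. We regard $M_t$ as a submanifold of $\R^{n+1,1}$, with null normal $\ell=\nu+\bn$. The time component of $\ell$ is
\[
\Phi=\cosh\varphi-s\sinh\varphi=\psi\cosh\varphi.
\]
Put $A=\la\bn,X\ra=\int_0^z\sinh(\varphi(z')-\varphi(z))\,dz'$ and $Z=\la\be,X\ra=\int_0^z\cosh(\varphi(z')-\varphi(z))\,dz'$. Then
\begin{equation}\label{AZ}
A\le0,\qquad|A|+|Z-z|\le C\min(|z|,\delta).
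\end{equation}
With $JX=(Jx',0,0)$, it follows that
\[
U:=\la\ell,X+JX\ra=u+s(Z-z)+A=u+O(\delta).
\]

We use the modified derivatives $\tn_i=\nabla_i+bs\tau_i$ and $\tilde\p_t=\p_t+bs^2V$. In an orthonormal frame $e_i$ which is parallel at the point considered, differentiating $\nu$ and $\bn$ gives
\begin{equation}\label{structure}
\nabla_ie_j=\tih_{ij}\bn-h_{ij}\ell,\qquad\tn_i\ell=\tih_{ij}e_j,\qquad\tilde\p_t\ell=-\tn V.
\end{equation}
The Codazzi equation and $\nabla\tau=-sh$ show that $\tn_i\tih_{jm}$ is totally symmetric. Define
\begin{equation}\label{K}
\begin{split}
\K f&=F^{ij}(\tn_i\tn_jf+h_{im}\tih_{mj}f)\\
&=F^{ij}(f_{ij}+2bs\tau_if_j)+\big(|h|_F^2+b'sF^{ij}\tau_i\tau_j-bs^2F\big)f,
\end{split}
\end{equation}
where $|h|_F^2=F^{ij}(h^2)_{ij}$, and the linear parabolic operator
\[
\PP f=\tilde\p_tf-\frac VF\K f-\frac cF\la\tau,\tn f\ra-bs\zeta Vf.
\]

\begin{prop}\label{evol}
Along \eqref{flow} we have $\PP V=0$ and
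\[
\PP\Phi=-\cosh\varphi\Big(\frac VF|\tih|_F^2+b\zeta^2V\Big),\qquad\PP U=-\frac VF|\tih|_F^2A-b\zeta V(Z+sA).
\]
\end{prop}

\begin{proof}
In an orthonormal frame moving with the flow, $\p_th_{ij}=-V_{ij}-V(h^2)_{ij}$, $\p_t\tau_i=sV_i$ and $\p_tz=sV$. Comparing with \eqref{K} gives $\tilde\p_tF=-\K V$. The time component of $e_i$ is $-\tau_i\sinh\varphi$, so \eqref{structure} gives $\tn\Phi=-\sinh\varphi\;\tih\tau$ and $\tilde\p_t\Phi=\sinh\varphi\,\la\tau,\tn V\ra$. Differentiating $V=\Phi/(F\cosh\varphi)$, we obtain
\[
\tilde\p_tV=\frac cF\la\tau,\tn V\ra+\frac VF\K V+bs\zeta V^2,\qquad\tn V=-\frac cF\tih\tau-\frac VF\tn F+b\zeta V\tau.
\]
The first identity says that $\PP V=0$. By \eqref{structure} and the symmetry of $\tn\tih$ we have $\K\ell=\tn F+|\tih|_F^2\bn$. Together with the second identity and $\tau+s\ell=\be+s\bn$, this yields
\[
\PP\ell=-\frac VF|\tih|_F^2\,\bn-b\zeta V(\be+s\bn).
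\]
The time component of this equation is the formula for $\PP\Phi$.

In $\PP U$, differentiating the factor $X$ produces the extra term $V$ from $\tilde\p_t$ and the extra term $F$ inside $\K$, and these cancel. The terms from differentiating $JX$ vanish, because $J$ is skew-symmetric, $J\be=J\bn=0$, and $(F^{ij})$ commutes with $\tih$. Hence $\PP U=\la\PP\ell,X+JX\ra$, which is the last formula.
\end{proof}

\subsection{Barriers and bounds for the speed}
We now prove \eqref{bounds} on the part of $[0,T]$ where the solution exists.

Write $X=(X^s,X^0)$, and put $r=|X^s|$ and $R=r-X^0=r+\alpha$. The function $R$ is comparable to $|x|$. Its Minkowski gradient is the future null vector $m=(X^s/r,1)$, so $R$ has no critical point in $\R^{n+1}\setminus\{0\}$. At a maximum of $R$ on $M_t$, the vector $m$ is normal to $M_t$ and $\la m,\nu\ra>0$. Thus $m=\ell/\Phi$ and
\[
\frac1\Phi=-\la m,\bn\ra=\cosh\varphi+\frac\beta r\sinh\varphi.
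\]
At this point \eqref{structure} gives $0\ge\nabla^2R=-\tih/\Phi+I/r$, so $F\ge\Phi/r$. Consequently
\[
\p_tR=\frac V\Phi=\frac1{F\cosh\varphi}\le r+\beta\tanh\varphi=R-\frac A{\cosh\varphi}\le R+C\delta.
\]
Hence $|x|\le Ce^t$, and so $U\le Ce^t$.

By Proposition \ref{evol}, \eqref{alg}, \eqref{b} and \eqref{AZ},
\[
\PP(e^t\Phi)\le0,\qquad\PP U\ge-C\delta V.
\]
Since $V$ is a positive solution of $\PP V=0$, the maximum principle applies to the quotients by $V$. It gives $e^t\Phi/V\le C$ and $U/V\ge C^{-1}-C\delta t$. If $\delta T$ is small, then $C^{-1}e^t\le V\le CU\le Ce^t$. Since $u=U+O(\delta)$ and $F=\psi/V$, this proves \eqref{bounds}.

\subsection{Curvature estimates}
In this subsection only, constants may depend on $\delta$ and $T$. Put
\[
\mathcal L=\frac VFF^{ij}(\nabla_i\nabla_j+2bs\tau_i\nabla_j)+\frac cF\nabla_\tau.
\]
By \eqref{K} and Proposition \ref{evol},
\begin{equation}\label{LU}
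(\p_t-\mathcal L)U\ge\frac VF|h|_F^2\,U-C.
\end{equation}
Since $b\ge0$, we have $h\in\Gamma_k$. It therefore suffices to bound the largest principal curvature $\kappa$. As in the closed case \cite{Ger,Urb}, we consider a maximum point of $\log\kappa-\log(U-a)$, where $a>0$ is a constant with $U\ge2a$. We may assume that $t>0$ and $\kappa\ge1$ there. Choose a frame that diagonalizes $h$ with $h_{11}=\kappa$. As usual, we may differentiate $h_{11}$ in place of $\kappa$.

From $\p_th_{11}=-V_{11}-V\kappa^2$ and Cauchy's inequality,
\[
\p_th_{11}\le\frac VF\nabla_1\nabla_1F-\frac{\psi_{11}}F+\frac{\psi_1^2}{2\psi F}-V\kappa^2.
\]
Here $\psi_1=-c\kappa\tau_1+O(1)$ and $\psi_{11}=-c\nabla_\tau h_{11}+cs\kappa^2+O(\kappa)$. By concavity, $\nabla_1\nabla_1F\le F^{ij}\nabla_1\nabla_1\tih_{ij}$. Simons' identity and $\nabla_1\nabla_1\tau_i=-s\nabla_ih_{11}-\kappa^2\tau_1\delta_{1i}$ give
\begin{align*}
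F^{ij}\nabla_1\nabla_1h_{ij}&=F^{ij}\nabla_i\nabla_jh_{11}+\kappa|h|_F^2-\kappa^2(F+bF^{ij}\tau_i\tau_j),\\
-F^{ij}\nabla_1\nabla_1(b\tau_i\tau_j)&\le2bsF^{ij}\tau_i\nabla_jh_{11}+2b\kappa^2\tau_1F^{1j}\tau_j+C\kappa.
\end{align*}
Note that $\kappa|F^{1j}\tau_j|\le C|h|_F$, and that the term $-\kappa^2bF^{ij}\tau_i\tau_j$ is nonpositive. The remaining terms of order $\kappa^2$ combine as in \cite[Section 4]{WWX}:
\[
2\psi+cs-\frac{c^2(1-s^2)}{2\psi}=\frac{3\psi^2+1-c^2}{2\psi}\ge C^{-1}.
\]
Therefore
\[
(\p_t-\mathcal L)h_{11}\le\frac VF\kappa|h|_F^2-C^{-1}\kappa^2+C\kappa(|h|_F+1).
\]
At the maximum point the gradient terms of the two logarithms cancel, and \eqref{LU} gives
\[
0\le-\frac a{U-a}\frac VF|h|_F^2-C^{-1}\kappa+C(|h|_F+1).
\]
Thus $\kappa\le C$.

Together with \eqref{bounds}, this keeps $\tih$ in a compact subset of $\Gamma_k$ and bounds $\rho$ in $C^2$. The scalar equation is then uniformly parabolic and concave. Krylov's $C^{2,\alpha}$ estimate \cite{Kry} and Schauder theory continue the solution up to time $T$. This proves Theorem \ref{exist}.

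\subsection{A Hardy-type inequality}
We have $h\in\Gamma_k$, so the second identity in \eqref{div} and the bounds \eqref{bounds} give, by induction on $j$,
\begin{equation}\label{mass}
\int_{M_t}\sigma_j(\tih)\le\int_{M_t}\sigma_j(h)\le Ce^{(n-j)t},\qquad0\le j\le k,
\end{equation}
with $C$ independent of $\delta$ and $T$. From now on, \emph{constants may depend on $T$ but not on $\delta$}, unless we say otherwise.

By \eqref{bounds} we can fix $z_0>0$ such that $\la x'+Jx',\nu\ra=u-zs\ge z_0$ for $0\le z\le z_0$. We take $\delta<z_0/2$. On this strip $\eta$ and $y$ are bounded, and $v$ is bounded above and below. The slices satisfy $\hat h\in\Gamma_{k-1}$ and $\la x'+Jx',\omega\ra\ge z_0$. Applying \eqref{div} on $S_z$ and using \eqref{restr}, we get
\begin{equation}\label{slicemass}
\int_{S_z}\hs_j\le C,\qquad0<\hs_j\le C\hs_{k-1},\qquad0\le j\le k-1.
\end{equation}
By symmetry $y=0$ at $z=0$, so $y=O(z)$ for each fixed $\delta$. At $t=0$, Proposition \ref{initial} and \eqref{blocks} give $|y|\le Cz$ uniformly in $\delta$.

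All errors in the monotonicity formulas will be bounded by $C\delta\E$, where
\[
\E(t)=\iint\frac{|y|}z\big(\hs_{k-1}+|\hs_k|\big).
\]
Below, $\T$ and $Q$ are evaluated at $\tih$.

\begin{prop}\label{hardy}
We have $\displaystyle\int_0^T\E\,dt\le C+C\int_0^T\!\!\int_{M_t^+}Q\,dA\,dt$.
\end{prop}

\begin{proof}
By \eqref{sig}, the equation $V\sigma_k(\tih)=\gamma\psi\sigma_{k-1}(\tih)$ reads
\begin{equation}\label{eqslice}
v(\hs_k\cosh\eta+Y_{k-1})=f(\hs_{k-1}\cosh\eta+Y_{k-2}),
\end{equation}
where $Y_{-1}=0$ and
\[
f(z,y)=\gamma\psi\cosh^2\eta=\tfrac\gamma2\big(1+\cosh2y+c(z)\sinh2y\big).
\]
Put $\varrho=v\hs_{k-1}-f\hs_{k-2}$. Then $\T(\hat\tau,\hat\tau)=|\tau|^{k-1}\varrho/v$, so $\varrho>0$. By \eqref{alg},
\[
|\tau|^k\hs_k=\gamma F|\tau|^{k-1}\hs_{k-1}-\T(\hat\tau,\tih\hat\tau).
\]
The Cauchy-Schwarz inequality for $\T$ now gives
\begin{equation}\label{sk}
|\hs_k|\le C\hs_{k-1}+C\sqrt{\varrho Q},\qquad\text{and clearly}\qquad\hs_{k-1}\le C(\varrho+\hs_{k-2}).
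\end{equation}

We claim that $\mathcal H=\iint z^{-2}(y^2\varrho+y^4\hs_{k-2})$ satisfies
\begin{equation}\label{H}
\int_0^T\mathcal H\,dt\le C+C\int_0^T\E\,dt.
\end{equation}
Put $\lambda=\frac1z-\frac1{z_0}$ and $y_\pm=\max(\pm y,0)$. We treat the two signs of $y$ separately.

\emph{The set $y<0$.} Apply \eqref{static} with $j=k-1$ and $\chi=\lambda y_-^2$. Since $\sigma_k(\tih)>0$, we have $-Y_{k-1}\le\hs_k\cosh\eta$. Hence
\[
\iint\frac{y_-^2}{z^2}\hs_{k-1}=\iint\big[-2\lambda y_-Y_{k-1}-kp\lambda y_-^2\hs_k\big]\le C\E.
\]
By \eqref{slicemass}, this bounds the part of $\mathcal H$ where $y<0$.

\emph{The set $y>0$.} Apply \eqref{dynamic} with $j=k-1$ and $\chi=\lambda y_+^2$. Here $0\le L\le C\lambda y_+^3$. Replacing $vY_{k-1}$ by means of \eqref{eqslice}, we get
\begin{equation}\label{plus}
\frac d{dt}\iint L\hs_{k-1}+\iint\frac{y_+^2}{z^2}v\hs_{k-1}\le\iint2\lambda y_+fY_{k-2}+C\E.
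\end{equation}
Let $G(z,y)=\int_0^{y_+}2y'f(z,y')\,dy'$. Since $c\ge0$ and $c'\ge0$, we have $G_z\ge0$, and $f(z,y)-f(z,y')\ge\gamma(y^2-y'^2)$ for $0\le y'\le y$. The latter gives $G\le fy_+^2-\frac\gamma2y_+^4$. So \eqref{static} with $j=k-2$ and $\chi=\lambda G$ yields
\begin{align*}
\iint2\lambda y_+fY_{k-2}&=\iint\Big[\Big(\frac G{z^2}-\lambda G_z\Big)\hs_{k-2}+(k-1)p\lambda G\hs_{k-1}\Big]\\
&\le\iint\frac{fy_+^2-\frac\gamma2y_+^4}{z^2}\hs_{k-2}+C\E.
\end{align*}
(For $k=1$ both integrals vanish.) Inserting this into \eqref{plus} gives
\[
\frac d{dt}\iint L\hs_{k-1}+\iint\frac{y_+^2\varrho+\frac\gamma2y_+^4\hs_{k-2}}{z^2}\le C\E.
\]
The integral $\iint L\hs_{k-1}$ is nonnegative, and it is at most $C$ at $t=0$. Integrating in time proves \eqref{H}.

Finally, \eqref{sk} and Young's inequality give, for any $\varepsilon>0$,
\[
\frac{|y|}z(\hs_{k-1}+|\hs_k|)\le\varepsilon\,\frac{y^2\varrho+y^4\hs_{k-2}}{z^2}+C_\varepsilon\big(\varrho+z^{-2/3}\hs_{k-2}+Q\big).
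\]
By \eqref{slicemass} it follows that $\E\le\varepsilon\mathcal H+C_\varepsilon(1+\int_{M_t^+}Q)$. All these quantities are finite for fixed $\delta$. Combining this with \eqref{H} for small $\varepsilon$ completes the proof.
\end{proof}

\section{Alexandrov-Fenchel inequalities}\label{sec5}

\subsection{Almost monotone quantities}
Let $\Omega_z\subset\R^n$ be the region bounded by $S_z$. We define regularized quermassintegrals by
\[
\W_1=|M_t^+|-\int_0^\delta c'\,|\Omega_z|\,dz,\qquad\W_{j+1}=\int_{M_t^+}\sigma_j(h)-\frac{j+1}j\iint b\sech^{j+2}\!\varphi\;\hs_{j-1}
\]
for $1\le j\le k$. They are bounded, by \eqref{mass} and \eqref{slicemass}.

\begin{prop}\label{almost}
For $0\le j\le k$,
\begin{equation}\label{WW}
\frac d{dt}\W_{j+1}=(j+1)\int_{M_t^+}V\sigma_{j+1}(\tih)+O(\delta\E),\qquad\W_{j+1}=\int_{M_t^+}\psi\sigma_j(\tih)+O(\delta\E).
\end{equation}
Moreover, $\int_0^T\E\,dt\le C$ for small $\delta$.
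\end{prop}

\begin{proof}
By symmetry, the variational formulas and the divergence theorem hold on $M_t^+$ without boundary terms. Using $c'=b\sech^2\varphi$ and \eqref{sig}, we find
\begin{align*}
\frac1{j+1}\frac d{dt}\W_{j+1}&=\int V\sigma_{j+1}(h)-\iint b\sech^{j+2}\!\varphi\;v\hs_j\\
&=\int V\sigma_{j+1}(\tih)+\iint b\big(\sech^{j+2}\!\eta-\sech^{j+2}\!\varphi\big)v\hs_j.
\end{align*}
The last integrand is at most $Cb|y||\hs_j|$ in absolute value. Since $b\le\delta/z$, the first formula follows from \eqref{slicemass}.

For $j=0$ the second formula holds exactly, by the divergence theorem in $\Omega_t^+$. For $j\ge1$, \eqref{div} gives $j\int cs\,\sigma_j(h)=\int c'\,T_{j-1}(\tau,\tau)$. Hence
\[
\int\psi\sigma_j(\tih)=\int\sigma_j(h)-\iint b\Big(\frac{\sech^2\varphi}j+\psi\Big)\sech^j\!\eta\;\hs_{j-1}.
\]
When $y=0$ we have $\psi=\sech^2\varphi$, and the coefficient of $b\,\hs_{j-1}$ equals $\frac{j+1}j\sech^{j+2}\varphi$. In general it differs from this value by $O(|y|)$, which proves the second formula.

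For $j=k$, \eqref{alg} turns the first formula into
\[
\frac d{dt}\W_{k+1}=k\gamma\int\psi\sigma_k(\tih)-\int VQ+O(\delta\E).
\]
Integrating in time and using \eqref{mass} and Proposition \ref{hardy}, we get
\[
\int_0^T\!\!\int Q\le C+C\delta\Big(1+\int_0^T\!\!\int Q\Big).
\]
For small $\delta$ this bounds $\int_0^T\!\int Q$, and hence $\int_0^T\E$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{proofA}
A $k$-convex hypersurface is $j$-convex for every $j\le k$. In view of the isoperimetric inequality, it therefore suffices to compare $\V_{k+1,\theta}$ with $\V_{k,\theta}$ and to identify the equality case there.

Let $\omega_\theta=(n+1)\bt$. For $1\le j\le k+1$ put
\[
w_j=\frac{e^{-(n+1-j)t}}{\omega_\theta\binom n{j-1}}\W_j,\qquad m_j=\frac{e^{-(n+1-j)t}}{\omega_\theta}\int_{M_t^+}\psi H_{j-1}(\tih),
\]
and let $w_0=m_0=e^{-(n+1)t}|\Omega_t^+|/\bt$. For $0\le j\le k+1$ put
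\[
d_j=\frac{e^{-(n+1-j)t}}{\omega_\theta}\int_{M_t^+}VH_j(\tih).
\]
By Proposition \ref{almost},
\begin{equation}\label{ode}
w_j'=(n+1-j)(d_j-m_j)+o(1),\qquad w_j=m_j+o(1),
\end{equation}
where $o(1)\to0$ in $L^1(0,T)$ as $\delta\to0$, for each fixed $T$. Since $\E(0)\le C$, Proposition \ref{initial} gives $w_j(0)\to\V_{j,\theta}(\widehat\Sigma)/\bt$. By \eqref{bounds}, \eqref{mass} and $H_j\ge F^j$ for $j\le k$, the $m_j$ lie between positive constants that are \emph{independent of $T$ and $\delta$}. The functions $d_0,\dots,d_k$ are bounded as well.

Newton's inequalities give
\[
d_{k+1}\le m_{k+1},\qquad d_k=m_k,\qquad d_j\ge m_j\quad(1\le j\le k).
\]
For $0\le j\le k-1$ we have $FH_j\le H_{j+1}$, so the Cauchy-Schwarz inequality gives
\[
d_j\,m_{j+2}\ge m_{j+1}^2.
\]
Finally, $|\Omega_z|$ is Lipschitz in $z$, so $\W_1$ differs from the capillary area of $M_t^+$ by $O(\delta)$. The isoperimetric inequality gives $w_1\ge w_0^{n/(n+1)}-C\delta$.

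Now let $\delta\to0$ along a diagonal sequence. By \eqref{ode}, $w_0,\dots,w_k$ converge locally uniformly on $[0,\infty)$ to locally Lipschitz functions $a_0,\dots,a_k$, which lie between positive constants. The function $a_k$ is the constant $\V_{k,\theta}(\widehat\Sigma)/\bt$, and $a_1,\dots,a_k$ are non-decreasing. Define $a_{k+1}$ to be the constant $\V_{k+1,\theta}(\widehat\Sigma)/\bt$. Then $m_{k+1}\le a_{k+1}+o(1)$. Passing to the limit, we obtain
\[
a_j'\ge(n+1-j)\Big(\frac{a_{j+1}^2}{a_{j+2}}-a_j\Big)\quad(0\le j\le k-1),\qquad a_1\ge a_0^{\frac n{n+1}}.
\]
Put $L_j=\liminf_{t\to\infty}a_j$, which is a limit for $j\ge1$. These inequalities imply
\[
L_jL_{j+2}\ge L_{j+1}^2\quad(0\le j\le k-1),\qquad L_1/L_0\ge L_1^{-1/n}.
\]
Hence $L_{j+1}/L_j\ge L_1^{-1/n}$ for all $0\le j\le k$. In particular $L_k\ge L_1^{(n+1-k)/n}$, and so
\[
a_{k+1}=L_{k+1}\ge L_kL_1^{-1/n}\ge L_k^{\frac{n-k}{n+1-k}}=a_k^{\frac{n-k}{n+1-k}}.
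\]
This is the desired inequality.

Suppose that equality holds. The hypotheses are preserved by small variations supported in the interior of $\Sigma$. The first variation formula therefore gives $H_{k+1}=\Lambda H_k$ for a constant $\Lambda>0$. Applying \eqref{Mink} with $j=k+1$ and $j=k$, we get
\[
\int_\Sigma(1-s\cos\theta)(H_k-\Lambda H_{k-1})=\int_\Sigma(H_{k+1}-\Lambda H_k)\la x,\nu\ra=0.
\]
By Newton's inequality $H_k\ge\Lambda H_{k-1}$, so equality holds at every point. Thus $H_k^2=H_{k-1}H_{k+1}>0$, and $\Sigma$ is umbilical. Hence it is a spherical cap. Conversely, spherical caps give equality. \qed

\subsection{Proof of Theorem \ref{thmB}}
Let $k=l-1$, and let $B_\theta=\{y\in\R^{n+1}:|y|<1,\ y_{n+1}>\cos\theta\}$, a convex set of volume $\bt$. In this subsection $y$ denotes a point of $\R^{n+1}$. As in \cite{CW,Qiu}, we use optimal transport to reduce the theorem to an estimate for convex functions. We prove that estimate by a homotopy.

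\begin{prop}\label{hess}
If $g$ is a smooth convex function on $\R^{n+1}$ with $Dg\in B_\theta$, then
\[
(k+1)\int_{\widehat\Sigma}\sigma_{k+1}(D^2g)\,dx\le\int_\Sigma(1-s\cos\theta)\,\sigma_k(h)\,dA.
\]
\end{prop}

\begin{proof}
On $\R^{n+1}_x\times\R^{n+1}_y$ consider the $n$-form
\[
\Theta=\frac1{k!(n-k)!}\det\big(y-\cos\theta\,E,\underbrace{dy,\dots,dy}_k,\underbrace{dx,\dots,dx}_{n-k}\big).
\]
It vanishes on $\Pi=\{x_{n+1}=0,\ y_{n+1}=\cos\theta\}$, since all the columns are horizontal there.

For $t\in[0,1]$ we define an $n$-chain $\mathcal Z_t$ with two parts. The first part is the graph over $\Sigma$ of the unit vector field
\[
N_t=t\nabla g+q\nu=tDg+a_t\nu,\qquad q=\sqrt{1-t^2|\nabla g|^2}.
\]
Since $|tDg+(1-t)\nu|\le1$, we have $a_t\ge1-t$. As $\cos\theta\ge0$, it follows that $\la N_t,E\ra\ge\cos\theta$ on $\p\Sigma$. The second part consists, over each point of $\p\Sigma$, of the arc
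\[
y=t\hn g+\hat q\,n_\vartheta,\qquad n_\vartheta=\sin\vartheta\,\omega+\cos\vartheta\,E,\qquad\hat q=\sqrt{1-t^2|\hn g|^2}.
\]
Here $\vartheta$ increases from its value at $N_t$ to the value in $(0,\frac\pi2]$ at which $y_{n+1}=\cos\theta$. The boundary of $\mathcal Z_t$ lies in $\Pi$. For $t=0$ the arcs are points, and
\[
\int_{\mathcal Z_0}\Theta=\int_\Sigma(1-s\cos\theta)\sigma_k(h)\,dA.
\]

\emph{Step 1: $\int_{\mathcal Z_t}\Theta$ is non-increasing.} By Stokes' theorem its derivative is $\int_{\mathcal Z_t}\iota_{\p_t}d\Theta$. On the first part, put $P=t\nabla^2g+qh=tD^2g|_{T\Sigma}+a_th\in\overline\Gamma_{k+1}$. Then
\[
dN_t(e_i)=Pe_i-\frac tq\la P\nabla g,e_i\ra\nu,\qquad\p_tN_t=\nabla g-\frac tq|\nabla g|^2\nu.
\]
Expanding the determinant, we find that $\iota_{\p_t}d\Theta$ has density
\[
-(k+1)\frac tq\big[\sigma_k(P)|\nabla g|^2-T_{k-1}(P)(\nabla g,P\nabla g)\big]=-(k+1)\frac tqT_k(P)(\nabla g,\nabla g)\le0.
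\]
On the arcs we have $dx(\p_\vartheta)=0$ and $dy(\p_\vartheta)=\hat q\,\p_\vartheta n_\vartheta$. The same computation along $\p\Sigma$, with $n_\vartheta$ in place of $\nu$, gives the density
\[
-(k+1)\,t\,T_{k-1}(\hat P)(\hn g,\hn g),\qquad\hat P=tD^2g|_{T\p\Sigma}+\la y-tDg,\omega\ra\hat h.
\]
Since $|\vartheta|\le\frac\pi2$ on the arc, $\la y-tDg,\omega\ra\ge a_t\sin\theta\ge0$ there. As $\hat h\in\Gamma_k$, we get $\hat P\in\overline\Gamma_k$. So this density is nonpositive as well.

\emph{Step 2: a lower bound for $\int_{\mathcal Z_1}\Theta$.} Form an $(n+1)$-chain from the four pieces below, oriented like the corresponding pieces of an outer parallel set of $\widehat\Sigma$. The last column shows the density of $d\Theta/(k+1)$.
\[
\begin{array}{lll}
x\in\widehat\Sigma,&y=Dg,&\sigma_{k+1}(D^2g);\\[2pt]
x\in\Sigma,&y=Dg+a\nu,\ \ 0\le a\le a_1,&\sigma_k(D^2g|_{T\Sigma}+ah);\\[2pt]
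x\in\widehat{\p\Sigma},&y=Dg-aE,\ \ 0\le a\le g_z-\cos\theta,&\sigma_k(D^2g|_{\R^n});\\[2pt]
x\in\p\Sigma,&y\in\overline B_\theta\cap(Dg+\R_{\ge0}\nu-\R_{\ge0}E),&\sigma_{k-1}(D^2g|_{T\p\Sigma}+\la y-Dg,\omega\ra\hat h).
\end{array}
\]
All four densities are nonnegative. The boundary of this chain consists of $\mathcal Z_1$ and a chain in $\Pi$. Stokes' theorem and Step 1 now give
\[
(k+1)\int_{\widehat\Sigma}\sigma_{k+1}(D^2g)\le\int_{\mathcal Z_1}\Theta\le\int_{\mathcal Z_0}\Theta.\qedhere
\]
\end{proof}

By the theorems of Brenier \cite{Bre} and McCann \cite{McC}, there is a convex function $g$ on $\R^{n+1}$ with $Dg\in\overline B_\theta$ whose Alexandrov Hessian satisfies $\det D^2g=\bt/|\widehat\Sigma|$ almost everywhere in $\widehat\Sigma$. Let $g_\varepsilon$ be its mollifications, and fix $y_0\in B_\theta$. Apply Proposition \ref{hess} to $(1-\varepsilon)g_\varepsilon+\varepsilon\la y_0,x\ra$ and let $\varepsilon\to0$. Since $D^2g_\varepsilon\to D^2g$ almost everywhere, Fatou's lemma, Maclaurin's inequality and \eqref{Vpsi} give
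\[
(k+1)\binom{n+1}{k+1}\Big(\frac{\bt}{|\widehat\Sigma|}\Big)^{\frac{k+1}{n+1}}|\widehat\Sigma|\le(n+1)\binom nk\V_{k+1,\theta}(\widehat\Sigma).
\]
Because $(k+1)\binom{n+1}{k+1}=(n+1)\binom nk$, this is \eqref{AF} with $j=0$. \qed

\end{document}
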